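\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\sc Proof.\space}\ignorespaces}{\hfill$\Box$\par\smallskip}
\newenvironment{remark}{\noindent{\sc Remark:\space}\ignorespaces}{\par\smallskip}
\newcommand{\E}{\mathrm{E}}
\newcommand{\swr}{s_{\rm write}}
\newcommand{\sff}{s_{\rm forecast}}
\newcommand{\process}[2]{\begin{center}\fbox{\begin{minipage}{4.3in}
\centerline{\textsf{#1}}#2\end{minipage}}\end{center}}

\begin{document}

\title{I/O Analysis of Randomised Striping on Parallel Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse the expected number of parallel I/O steps needed to read or write an
arbitrary interleaving of $P$ runs, when each run is striped over $D$ disks from
a random starting disk. For the forecast-and-flush rule of simple randomised
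mergesort with $Q$ spare buffers, we show that the worst interleaving is slower
than full parallelism by a factor of $x/\ln(1+x)$, where
$x=(1+o(1))(D/Q)\ln\min\{P,D\}$. This holds whenever $\min\{P,D\}$ is large and
$Q/D$ is subpolynomial in it, and in that range it answers Knuth's question about
the true behaviour of randomised striping. We then show that the logarithm is due
to the rule and not to the layout. For queued writing or optimal prefetching with
$W\ge D$ buffers the factor is $1+O(D/W)$, which is tight. Earlier guarantees for
this layout needed $\Omega(D\log D)$ buffers to give even a constant factor.
\end{abstract}

\section{Introduction}

Randomised striping is a simple way to store several sequences of blocks, or
\emph{runs}, on $D$ independent disks. The first block of each run goes to a
random disk, and the later blocks follow it cyclically. A single run can then be
scanned at $D$ blocks per step. However, a merge reads many runs, and a
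distribution pass writes many runs, in an order dictated by the keys. Blocks that
are needed at about the same time may lie on the same disk, and a pool of buffers
has to absorb these conflicts. The \emph{slowdown} is the expected number of steps
divided by $L/D$, where $L$ is the number of blocks.

The layout was introduced by Barve, Grove and Vitter~\cite{BGV} for simple
randomised mergesort (SRM), which reads by a rule called \emph{forecast-and-flush}.
They cut the sequence of reads into windows about as long as the number $Q$ of
spare buffers, and charged each window for its fullest disk. With $x=(D/Q)\ln D$,
this bounds the slowdown by about $x/\ln x$ for large $x$ and by $1+O(\sqrt{x})$
for small $x$. Knuth presents this analysis, and poses as a research problem the
determination of the true average behaviour as a function of the number $P$ of
runs, of $Q$ and of $D$~\cite[Exercise 5.4.9--31]{Knuth}.

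Later work obtained better bounds by changing the layout. Sanders, Egner and
Korst~\cite{SEK} analysed queued writing when every block goes to an independent
random disk. Vitter and Hutchinson~\cite{VH} extended the bounds to
\emph{randomised cycling}, where every run has its own random permutation of the
disks. They found that striping behaved similarly in simulations, and left its
analysis open. Hutchinson, Sanders and Vitter~\cite{HSV} showed that writing and
optimal prefetching are dual (see also~\cite{KV}), and obtained a slowdown of
$1+O(D/W)$ with $W$ buffers for these two layouts. There are also deterministic
sorting algorithms within a constant factor of optimal~\cite{Hagerup}. For
randomised striping itself we know of no improvement on the $D\log D$ buffers
of~\cite{BGV} that holds for arbitrarily many runs.

We approach the problem through the cache analysis of distribution sorting by
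Rahman and Raman~\cite{RR}, which builds on~\cite{MS,SC}. They model a pass as a
process in which pointers advance from independent uniform positions in a
direct-mapped cache. They fix one cache block and a window of accesses, and
condition on the number of accesses that each pointer makes in the window. The
pointers then act on the fixed block independently, each through its own random
starting position. A striped run is such a pointer, with disks in place of cache
blocks. The difference is that a cache miss is decided by one window, whereas the
queue of a disk depends on all windows that end at the present time. We show that
a run acts on all of these windows through a single random rounding.

This gives the following results.
\begin{itemize}
\item For any fixed timetable of write steps, the queue of a disk under striping
is no larger, in increasing convex order, than under independent placement
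(Theorem~\ref{thm:dom}).
\item Queued writing and optimal prefetching have slowdown $1+\Theta(D/W)$
(Theorems~\ref{thm:wub} and~\ref{thm:wlb}). The upper bound holds for every number
of runs.
\item Let $N=\min\{P,D\}\to\infty$ with $|\ln(Q/D)|=o(\ln N)$. Then
forecast-and-flush has slowdown
\[
\frac{x}{\ln(1+x)},\qquad\mbox{where } x=(1+o(1))\,\frac{D\ln N}{Q}
\]
(Corollary~\ref{cor:exact}). For small $x$ the excess over $1$ is therefore about
$x/2$, rather than of order $\sqrt x$.
\end{itemize}
Throughout, the expectation is over the starting disks, and the interleaving is the
worst one that can be chosen without knowing them.

\section{Disk preliminaries}

We use the parallel disk model~\cite{VS}. There are $D\ge2$ disks, numbered modulo
$D$, and one \emph{step} transfers at most one block to or from each disk.

An \emph{order} is a sequence of $L$ distinct blocks, identified with their
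positions $1,\dots,L$, each of which belongs to one of at most $P$ runs. A
\emph{window} is a set of consecutive positions $J=(a,b]=\{a+1,\dots,b\}$. We write
$A_d(J)$, or $A_d(a,b]$, for the number of blocks of $J$ on disk $d$, and put
\[
M(J)=\max_d A_d(J),\qquad N=\min\{P,D\}.
\]

\section{Randomised striping}

Run $j$ has an \emph{offset} $X_j$, and the offsets are independent and uniform on
the disks. The blocks of run $j$, taken in the order in which they occur, lie on
disks $X_j,X_j+1,X_j+2,\dots$. The order does not depend on the offsets.

For comparison we use \emph{independent placement}, in which each block chooses
its disk uniformly and independently. A star marks a quantity evaluated under
independent placement.

When blocks are written, they enter a shared pool in the given order and may leave
it in any order. When they are read, they may enter the pool in any order and must
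leave it in the given order. Reversing time turns a write schedule into a read
schedule for the reversed order, with the same buffers and the same number of
steps, and conversely~\cite{HSV}. The reverse of a randomly striped order is again
randomly striped once disk $d$ is renamed $-d$. Our bounds for writing therefore
hold also for the best read schedule, and we state them only for writing.

\section{I/O analysis}

We define one process for writing and one for reading by forecast-and-flush. In
both, $T$ is the number of steps. The slowdown of a process is
\[
\limsup_{L\to\infty}\ \max\ \frac{\E[T]}{L/D},
\]
where the maximum is over orders of $L$ blocks from at most $P$ runs. We denote the
two slowdowns by $\swr$ and $\sff$.

\subsection{Processes}

\subsubsection{Process to model queued writing}

The pool has $W\ge D$ buffers, and we put $w=W/D$. Each disk has a queue of the
blocks in the pool that are destined for it. The following is repeated until all
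blocks are written.

\process{Process ``write''}{
\begin{enumerate}
\item Admit blocks, in order, until the pool is full or none remain.
\item Write one block from every non-empty queue.
\end{enumerate}}

\subsubsection{Process to model forecast-and-flush}

A block is \emph{missing}, \emph{held} or \emph{consumed}, and initially all blocks
are missing. At most $Q\ge1$ blocks are held between steps, and we put $m=Q/D$. The
following is repeated until all blocks are consumed.

\process{Process ``forecast''}{
\begin{enumerate}
\item From each disk read its earliest missing block, if there is one. These
blocks become held.
\item While the earliest unconsumed block is held, consume it.
\item Discard every held block that is preceded by at least $Q$ held blocks.
These blocks become missing again.
\end{enumerate}}

\subsection{Preliminaries}

The first proposition concerns one window. Apart from the replacement of $D$ by
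$N$, it is the estimate used in~\cite{BGV}.

\begin{proposition}\label{prop:one}
For every non-empty window $J$, every $u>0$ and $\theta=\ln(1+u)$,
\[
\E\bigl[e^{\theta M(J)}\bigr]\le N(1+u)\,e^{u|J|/D}.
\]
\end{proposition}
\begin{proof}
Suppose that a run has $l$ blocks in $J$. It puts $\lfloor l/D\rfloor$ of them on a
fixed disk, and one more with probability $l/D-\lfloor l/D\rfloor$. Since
$\theta\le u$, its factor in $\E[e^{\theta A_d(J)}]$ is at most $e^{ul/D}$. The runs
are independent, so summing over the disks gives the bound $De^{u|J|/D}$.

Let $d_j$ be the disk of the first block of run $j$ in $J$, if there is such a
block. If $d$ is none of the $d_j$ then $A_d(J)\le A_{d-1}(J)$, so the maximum is
attained at some $d_j$. Run $j$ puts at most $l/D+1$ blocks on $d_j$, and the other
runs are independent of $d_j$. Summing over $j$ gives the bound
$Pe^{\theta}e^{u|J|/D}$.
\end{proof}

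The next proposition treats nested windows together. It is an instance of the
principle that evenly spaced arrivals are best for a queue; compare
Hajek~\cite{Hajek}.

\begin{proposition}\label{prop:nested}
Let $J_1,\dots,J_K$ be windows, possibly empty, which all have the same left end or
all have the same right end. Fix a disk $d$, integers $c_1,\dots,c_K$ and a sign
$\sigma=\pm1$, and let
\[
Z=\max_k\{\sigma A_d(J_k)+c_k\}.
\]
Then $\E[\psi(Z)]\le\E[\psi(Z^*)]$ for every non-decreasing convex function $\psi$.
\end{proposition}
\begin{proof}
We change the runs from striping to independent placement one at a time. Condition
on all runs except the one being changed. Their contributions are integers and can
be absorbed into the $c_k$, so we may assume that there is only one run. Let it have
$l_k$ blocks in $J_k$.

Counted from the common end of the windows, every $D$th block of the run is on disk
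$d$, with a uniform phase. So there is a single $V$, uniform on $\{0,\dots,D-1\}$,
such that $A_d(J_k)=\lfloor(l_k+V)/D\rfloor$ for all $k$. Also
\[
-\lfloor(l_k+V)/D\rfloor=\lfloor(-l_k+D-1-V)/D\rfloor .
\]
The floor function commutes with the maximum. Hence, for either sign, $Z$ is
distributed as
\[
\lfloor (z+V)/D\rfloor,\qquad\mbox{where } z=\max_k\{\sigma l_k+Dc_k\}.
\]
This variable has mean $z/D$ and takes at most two values, which are consecutive
integers. Let $\hat\psi$ interpolate $\psi$ linearly between the integers, so that
$\E[\psi(Z)]=\hat\psi(z/D)$.

The variable $Z^*$ is an integer, and $\E[Z^*]\ge\max_k\{\sigma l_k/D+c_k\}=z/D$.
Since $\hat\psi$ is convex and non-decreasing, Jensen's inequality gives
$\E[\psi(Z^*)]=\E[\hat\psi(Z^*)]\ge\hat\psi(z/D)$.
\end{proof}

\begin{proposition}[\cite{HSV}]\label{prop:greedy}
For every placement, Process ``write'' takes no more steps than any other schedule
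that admits the blocks in order to a pool of $W$ buffers.
\end{proposition}
\begin{proof}
Let $n(t)$ blocks be admitted before step $t+1$, and let $S_d(t)$ blocks be written
to disk $d$ in the first $t$ steps. Every schedule satisfies
\[
n(t)\le\min\Bigl\{L,\ W+\sum_dS_d(t)\Bigr\},\qquad
S_d(t+1)\le\min\{S_d(t)+1,\ A_d(0,n(t)]\}.
\]
The process satisfies both with equality. The right-hand sides are monotone, so by
induction the process maximises every $S_d(t)$.
\end{proof}

For $x>0$ define
\[
\varphi(x)=\frac{x}{\ln(1+x)}=\int_0^1(1+x)^s\,ds,\qquad h(x)=(1+x)\ln(1+x)-x .
\]

\begin{proposition}\label{prop:phi}
For $x>0$ we have $\varphi(x)\le1+x$, $\varphi'(x)\ge\frac1{2(1+x)}$ and
$h(x)\ge\frac{x^2}{2+x}$.
\end{proposition}
\begin{proof}
The first two follow from the integral. The third follows from
$\ln(1+x)\ge2x/(2+x)$.
\end{proof}

\subsection{I/O Analysis of Queued Writing}

We first study the queues when steps are made at prescribed times and the pool is
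unbounded. We then insert extra steps to keep the pool within $W$ buffers.

\subsubsection{Average case analysis}

A \emph{timetable} is a non-decreasing integer function $c$ with $c(0)=0$. It calls
for $c(i)-c(i-1)$ steps just after block $i$ is admitted. Let $q_d(i)$ be the length
of queue $d$ after these steps. Unrolling the one-block recursion gives
\begin{equation}\label{eq:lindley}
q_d(i)=\max_{0\le s\le i}\bigl\{A_d(s,i]-(c(i)-c(s))\bigr\}.
\end{equation}

\begin{theorem}\label{thm:dom}
Fix an order and a timetable, neither depending on the offsets. For all $d$ and $i$
and every non-decreasing convex $\psi$,
\[
\E[\psi(q_d(i))]\le\E[\psi(q^*_d(i))].
\]
\end{theorem}
\begin{proof}
The windows in Eq.~\ref{eq:lindley} have a common right end, so
Proposition~\ref{prop:nested} applies.
\end{proof}

\begin{corollary}
If one step is made after every $(1-\varepsilon)D$ blocks, then the expected length
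of each queue just after a step is at most $1/(2\varepsilon)$.
\end{corollary}
\begin{proof}
Under independent placement the queue follows $q\mapsto(q+Y-1)^+$, where $Y$ is
binomial with mean $1-\varepsilon$. Starting from $0$, its mean increases to the
stationary value $\E[Y(Y-1)]/(2\varepsilon)\le1/(2\varepsilon)$.
\end{proof}

\begin{remark}
The analyses in~\cite{SEK,VH} go on to show that the sum of the queues is sharply
concentrated. Under striping this is false. Let $k$ runs each supply $D/2$
consecutive blocks. With probability about $4^{-k}$, however large $D$ is, all the
offsets fall in the first quarter of the disks. Then about $D/4$ disks receive $k$
blocks each, twice the average. Overflows therefore cannot be made negligible, and
we have to bound the cost of dealing with them.
\end{remark}

\subsubsection{Upper bound}

In this section all implied constants are absolute, and
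$\|Y\|_r=\E[|Y|^r]^{1/r}$.

\begin{theorem}\label{thm:wub}
For every order and every $W\ge D$, Process ``write'' satisfies
\[
\E[T]\le\Bigl(1+O\Bigl(\frac DW\Bigr)\Bigr)\frac LD+O\Bigl(\frac WD\log D\Bigr).
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:greedy} it is enough to construct a schedule, which may
depend on the offsets. We start from the timetable
\[
c(i)=\lfloor(1+1/w)\,i/D\rfloor ,
\]
and $q_d(i)$ always refers to this timetable. So that all windows below are defined,
we extend the order beyond position $L$ with dummy blocks. The schedule never admits
these.

\subsubsection*{Upper bound on the queues}
Let $\theta=1/w\le1$, so that $e^\theta-1\le\theta(1+1/w)$. Under independent
placement,
\[
\exp\bigl(\theta\{A^*_d(s,i]-(1+1/w)(i-s)/D\}\bigr)
\]
is a supermartingale as $s$ decreases from $i$. Rounding in $c$ costs less than one
step, so the maximal inequality gives $\Pr[q_d^*(i)\ge1+y]\le e^{-y/w}$ for
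$y\ge0$. By Theorem~\ref{thm:dom},
\begin{equation}\label{eq:qexp}
\E\bigl[e^{q_d(i)/(2w)}\bigr]\le2e^{1/2}<4,\qquad\mbox{and hence}\qquad
\|q_d(i)\|_4=O(w).
\end{equation}

\subsubsection*{Upper bound on the growth within a window}
For $J=(a,b]$ let
\[
G_d(J)=\max_{a\le s\le i\le b}\bigl\{A_d(s,i]-(c(i)-c(s))\bigr\}.
\]
We call $J$ \emph{calm} if $\sum_dG_d(J)\le W/2$. As $G_d(J)\le A_d(J)$, every window
of length at most $W/2$ is calm.

Suppose that $|J|>W/2$, and put $\lambda=|J|/D>1/2$. For $\sigma=\pm1$ let
\[
Z_\sigma=\max_{a\le i\le b}\bigl\{\sigma A_d(a,i]-\lfloor\sigma(i-a)/D\rfloor\bigr\}\ge0 .
\]
Writing $A_d(s,i]=A_d(a,i]-A_d(a,s]$ and using $c(i)-c(s)\ge(i-s)/D-1$, we get
\[
G_d(J)\le1+Z_{+1}+Z_{-1}.
\]
Now $Z^*_\sigma$ exceeds the maximum of the martingale
$\sigma(A^*_d(a,i]-(i-a)/D)$ by at most $1$. For $0<\theta\le1$ the final value of
this martingale has moment generating function at most $e^{\theta^2\lambda}$. Doob's
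inequality with $\theta=(2\lambda)^{-1/2}$ gives
\[
\Pr[Z_\sigma^*\ge1+y]\le e^{1/2-y/\sqrt{2\lambda}} .
\]
By Proposition~\ref{prop:nested} with $\psi(z)=(z^+)^8$, we have
$\|Z_\sigma\|_8=O(\sqrt\lambda)$. Minkowski's inequality, which needs no independence
between the disks, gives $\|\sum_dG_d(J)\|_8=O(D\sqrt\lambda)$. So by Markov's
inequality every window satisfies
\begin{equation}\label{eq:calm}
\Pr[J\mbox{ is not calm}]=O\Bigl(\bigl(|J|/(w^2D)\bigr)^4\Bigr).
\end{equation}

\subsubsection*{The schedule}
Let $H$ be the power of $2$ with $w^2D\le H<2w^2D$. Cut the positions into
\emph{roots} of length $H$. Halve every root that is not calm, and continue
recursively with the halves. Since $W\ge2$, this ends in a partition into calm
windows, which we call \emph{leaves}.

We follow the timetable $c$, except that before admitting the first block of a leaf
$(a,b]$ we make
\[
k(a)=\Bigl\lceil\frac1W\sum_dq_d(a)^2\Bigr\rceil
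\]
extra steps. After block $L$ we empty the pool.

Extra steps only shorten queues. Also $(q-k)^+\le q^2/(4k)$ for $k>0$, and $k(a)=0$
only when all queues are empty. So after the extra steps the pool contains at most
\[
\sum_d(q_d(a)-k(a))^+\le W/4
\]
blocks. Within the leaf, queue $d$ exceeds its length at that moment by at most
$G_d(a,b]$, measured after the steps that follow each block. The leaf is calm, so the
pool contains at most $3W/4<W$ blocks whenever a block is about to be admitted. The
schedule is therefore valid.

\subsubsection*{Upper bound on $\E[T]$}
For each fixed $a$, Eq.~\ref{eq:qexp} and Minkowski's inequality give
\[
\|k(a)\|_2\le1+(D/W)\,O(w^2)=O(w).
\]
A root has $2^j$ dyadic subwindows at depth $j\ge1$. Such a subwindow is a leaf only
if its parent is not calm, which by Eq.~\ref{eq:calm} has probability $O(2^{-4j})$.
By the Cauchy--Schwarz inequality, the expected number of extra steps in a root is at
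most
\[
O(w)\Bigl(1+\sum_{j\ge1}2^j\,2^{-2j}\Bigr)=O(w).
\]
There are at most $L/H+1$ roots, so we expect $O(L/(wD)+w)$ extra steps in all. The
timetable itself makes at most $(1+1/w)L/D$ steps. Emptying the pool takes at most
$\max_dq_d(L)$ steps, and by Eq.~\ref{eq:qexp} and Jensen's inequality this has mean
at most $2w\ln(4D)$. Adding the three contributions proves the theorem.
\end{proof}

\subsubsection{Lower bound}

\begin{theorem}\label{thm:wlb}
If $W\ge D$ and $P\ge649w^2$, then $\swr\ge1+D/(325W)$.
\end{theorem}
\begin{proof}
Let $k=\lceil648w^2\rceil\le649w^2$ and $\ell=\lfloor D/2\rfloor$. The order is a
sequence of \emph{segments}, each of which takes the next $\ell$ blocks from each of
$k$ fixed runs. Fix a segment $J$. Then $A_d(J)$ is binomial with mean
$\lambda=k\ell/D$ and variance $v\ge2k/9\ge144w^2$.

Let $Y=A_d(J)-\lambda$. We have $\E[Y^4]\le3v^2+v\le4v^2$, so H\"older's inequality
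gives $\E|Y|\ge v^{3/2}/\E[Y^4]^{1/2}\ge\sqrt v/2$. Hence
\[
\E[(\lambda-A_d(J))^+]=\tfrac12\E|Y|\ge3w .
\]

Consider the steps made after the previous segment has been admitted and before all
of $J$ has been admitted. They write at least $k\ell-W$ blocks, so there are at least
$\lambda-w$ of them. If queue $d$ has length $b_d$ at the start, then disk $d$ is
idle in at least $(\lambda-A_d(J))^+-w-b_d$ of these steps. Since $\sum_db_d\le W$,
the expected total idle time of the disks is at least $3W-2W=W$.

Finally, $DT$ equals $L$ plus the total idle time. The slowdown is thus at least
$1+W/(k\ell)\ge1+1/(325w)$.
\end{proof}

\begin{corollary}\label{cor:write}
If $W\ge D$ and $P\ge649(W/D)^2$, then $\swr=1+\Theta(D/W)$.
\end{corollary}

\subsection{I/O Analysis of Forecast-and-Flush}

Let $f(i)$ be the step in which Process ``forecast'' reads block $i$ for the last
time. Block $i$ is consumed in step $F(i)=\max_{j\le i}f(j)$, and we set $F(i)=0$
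for $i\le0$.

\begin{proposition}\label{prop:ff}
(a) At all times, the blocks of a disk that are not missing form an initial segment
of the blocks of that disk.

(b) The states of blocks $1,\dots,b$ after any step depend only on the disks of
these blocks.

(c) Let $i^-$ be the block before $i$ on the same disk, with $f(i^-)=0$ if there is
none. Then $f(i)\le1+\max\{f(i^-),F(i-Q)\}$.
\end{proposition}
\begin{proof}
Part (a) holds because reading takes the earliest missing block of a disk and
discarding takes the latest held ones. Part (b) follows by induction on the steps,
because whether a block is read, consumed or discarded depends only on that block
and earlier ones.

For (c), let $t$ be the maximum. After step $t$, no earlier block on the disk of $i$
is missing. Also block $i-Q$ has been consumed, so fewer than $Q$ held blocks precede
$i$, and $i$ is never again discarded. If $i$ is missing after step $t$, it is read
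in step $t+1$.
\end{proof}

\subsubsection{Upper bound}

The following bound holds for all values of the parameters.

\begin{theorem}\label{thm:fub}
For every order, every $u>0$ and every integer $g$ with $1\le g\le Q/2$, Process
``forecast'' satisfies
\[
\E[T]\le\frac{L+Q}{D}\cdot\frac{u+2\gamma}{\ln(1+u)},\qquad\mbox{where }
\gamma=\frac Dg\sqrt{N(1+u)}\;e^{-u(Q-2g)/(2D)} .
\]
\end{theorem}
\begin{proof}
Start at a block $i$ with $f(i)=T$, and follow the maximum in
Proposition~\ref{prop:ff}(c) backwards until it is $0$. Each move lowers $f$ by at
most $1$. It goes either to $i^-$ or to a block $j\le i-Q$ with $f(j)=F(i-Q)$. We
obtain a chain of at least $T$ blocks.

Cut the chain at the moves of the second kind. Each piece lies on one disk, and the
windows spanned by consecutive pieces have at least $Q-1$ positions between them.

Now divide the positions into \emph{cells} of length $g$, completing the last cell
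with dummy blocks of an existing run. Enlarge each window to a union of cells. This
gives windows $J_1,\dots,J_k$ separated by at least $Q'=Q-2g$ positions, and
\[
T\le\sum_rM(J_r),\qquad\sum_r(|J_r|+Q')\le L+Q .
\]
Put $\theta=\ln(1+u)$ and $R=(u+\gamma)/\theta$. Then
\begin{equation}\label{eq:sum}
T\le R\,\frac{L+Q}D+\sum_J\Bigl(M(J)-R\,\frac{|J|+Q'}D\Bigr)^+ ,
\end{equation}
where the sum is over all non-empty windows that are unions of cells. This family
does not depend on the offsets.

By $z^+\le e^{\theta z}/\theta$ and Proposition~\ref{prop:one}, the term for $J$ has
expectation at most
\[
\theta^{-1}N(1+u)\,e^{-uQ'/D}\,e^{-\gamma|J|/D}.
\]
There are at most $(L+Q)/g$ choices for the first cell of $J$, and
$\sum_{r\ge1}e^{-\gamma rg/D}\le D/(\gamma g)$. So the sum in Eq.~\ref{eq:sum} has
expectation at most
\[
\frac{L+Q}{D}\cdot\frac1{\theta\gamma}\cdot\frac{D^2}{g^2}N(1+u)e^{-uQ'/D}
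=\frac{L+Q}D\cdot\frac\gamma\theta .
\]
Substituting this in Eq.~\ref{eq:sum} gives the result.
\end{proof}

\subsubsection{Lower bound}

From now on we consider a sequence of parameters such that
\begin{equation}\label{eq:regime}
N=\min\{P,D\}\to\infty,\qquad|\ln(Q/D)|=o(\ln N),
\end{equation}
and we put
\[
x=\frac{D\ln N}{Q}=\frac{\ln N}m .
\]
We call a positive quantity \emph{subpolynomial} if its logarithm is $o(\ln N)$ in
absolute value. Both $m$ and $x$ are subpolynomial, and $Q\to\infty$.

\begin{theorem}\label{thm:flb}
Assume Eq.~\ref{eq:regime} and fix $0<\delta<1/10$. Then
$\sff\ge\varphi((1-5\delta)x)$ for all sufficiently large $N$.
\end{theorem}
\begin{proof}
We construct a random order in phases. Each phase has a \emph{spacer}, which is too
long to fit in the pool, and then a \emph{burst}, which overloads some disk that has
not finished the spacer. The offsets stay the same from phase to phase, so each
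burst takes its fresh randomness from the order.

\subsubsection*{The order}
Let $Q_1=\lceil(1+\delta)Q\rceil$ and $m_1=Q_1/D$, and define
\[
u=\frac{(1-3\delta)\ln N}{m_1},\qquad
y=\Bigl\lceil\frac{(1+u)\,u\,m_1}{h(u)}\Bigr\rceil,\qquad
\lambda=\frac y{1+u}.
\]
For large $N$ we have $u\ge(1-4\delta)x$. By Proposition~\ref{prop:phi}, the
quantities $u$, $y$ and $\lambda$ are subpolynomial.

Since $\lambda\ge um_1/h(u)$, and $\lambda/(\lambda+m_1)$ increases with $\lambda$,
\begin{equation}\label{eq:ratio}
\frac y{\lambda+m_1}\ge\frac{(1+u)u}{u+h(u)}=\varphi(u).
\end{equation}
In the other direction,
\begin{equation}\label{eq:rate}
\lambda h(u)\le um_1+\frac{h(u)}{1+u}\le um_1+\ln(1+u)=(1-3\delta+o(1))\ln N .
\end{equation}

Let $\ell=\lceil DN^{\delta-1}\rceil$, $\nu=(N-1)\ell/D$ and $p=\lambda/\nu$. For
large $N$ we have
\[
\ell\le2DN^{\delta-1}\le D,\qquad\nu\ge N^\delta/2,\qquad p\le N^{-\delta+o(1)} .
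\]
The spacer consists of the next $Q_1$ blocks of run $1$. For the burst, each of the
runs $2,\dots,N$ tosses an independent coin, and with probability $p$ supplies its
next $\ell$ blocks. The expected length of a phase is $(m_1+\lambda)D$.

Fix a phase, with spacer $(a,b]$ and burst $(b,b']$. Let $\mathcal H$ consist of the
offsets and the coins of the earlier phases.

\subsubsection*{Lower bound on the number of lagging disks}
Consider the state after step $t_0=\max\{F(a)-1,0\}$. No block of the spacer has been
consumed, and at most $Q$ are held. So at least $\delta Q$ of them are missing. Call
a disk \emph{lagging} if it has one of these missing blocks.

Each disk has at most $m_1+1$ blocks of the spacer. So there are at least $\beta D$
lagging disks, where $\beta=\delta m/(m_1+1)$ is subpolynomial. By
Proposition~\ref{prop:ff}(b), the set of lagging disks is determined by $\mathcal H$.

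By Proposition~\ref{prop:ff}(a), all blocks of the burst on a lagging disk $d$ are
also missing. That disk needs at least $1+A_d(b,b']$ further reads, so
\begin{equation}\label{eq:lag}
F(b')-F(a)\ge A_d(b,b']\qquad\mbox{for every lagging disk }d.
\end{equation}

\subsubsection*{Lower bound on the largest load}
Let $n_d$ be the number of runs among $2,\dots,N$ whose next $\ell$ blocks include
one on disk $d$. It is determined by $\mathcal H$. Given the earlier coins, it is
binomial with mean $\nu$. Let $\zeta=N^{-\delta/4}$, and call $d$ \emph{regular} if
$|n_d-\nu|\le\zeta\nu$.

By Chebyshev's inequality, a disk fails to be regular with probability at most
$2N^{-\delta/2}$. By Markov's inequality, at most $\beta D/2$ disks fail, except with
probability $4N^{-\delta/2}/\beta$. Condition on an outcome of $\mathcal H$ for which
at most $\beta D/2$ disks fail.

At least $\beta D/2$ disks are then both lagging and regular. Choosing greedily, we
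find among them at least
\[
\frac{\beta D}{4\ell}\ge\frac{\beta N^{1-\delta}}8
\]
disks at pairwise cyclic distance at least $\ell$. No run can put blocks on two
chosen disks in this burst. The loads $A_d(b,b']$ of the chosen disks are therefore
independent binomial variables with parameters $n_d$ and $p$.

For a chosen disk,
\[
\Pr[A_d(b,b']=y]\ge\frac{((n_d-y)p)^y}{y!}\,(1-p)^{n_d}
\ge(1-o(1))\,\frac{\lambda^ye^{-\lambda}}{y!}.
\]
The second inequality holds because $y$ and $\lambda$ are subpolynomial, while
$\zeta$, $1/\nu$ and $p$ are at most $N^{-\delta/4}$. Using
$y!\le e\sqrt y\,(y/e)^y$, $y=(1+u)\lambda$ and Eq.~\ref{eq:rate}, this probability
is at least
\[
(1-o(1))\,\frac{e^{-\lambda h(u)}}{e\sqrt y}\ge N^{-1+3\delta-o(1)} .
\]
Hence some chosen disk has load $y$, except with probability
$\exp(-N^{2\delta-o(1)})$.

\subsubsection*{Lower bound on $\E[T]$}
By Eq.~\ref{eq:lag}, every phase satisfies
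\[
\E[F(b')-F(a)]\ge(1-\eta)\,y,\qquad\mbox{where }\eta=N^{-\delta/2+o(1)} .
\]
Sum this over $K$ phases and use Eq.~\ref{eq:ratio}. With expectations over both
coins and offsets, we get $\E[T]\ge(1-\eta)\varphi(u)\,\E[L]/D$. So some outcome of
the coins gives a fixed order with $\E[T]\ge(1-\eta)\varphi(u)L/D$. Its length is at
least $KQ$, and $K$ is arbitrary. Thus
\[
\sff\ge\varphi((1-4\delta)x)-\eta(1+u).
\]
By Proposition~\ref{prop:phi},
\[
\varphi((1-4\delta)x)-\varphi((1-5\delta)x)\ge\frac{\delta x}{2(1+x)} .
\]
The right-hand side is subpolynomial, so it exceeds $\eta(1+u)$ for large $N$.
\end{proof}

\subsubsection{Matching upper and lower bounds}

\begin{corollary}\label{cor:exact}
Under Eq.~\ref{eq:regime}, with $x=(D/Q)\ln\min\{P,D\}$,
\[
\sff=\varphi\bigl((1+o(1))\,x\bigr).
\]
In particular, $\sff=1+(\frac12+o(1))x$ if $x\to0$, and $\sff=(1+o(1))\,x/\ln x$ if
$x\to\infty$.
\end{corollary}
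\begin{proof}
Fix $0<\delta<1/10$. Apply Theorem~\ref{thm:fub} with $u=(1+\delta)x$ and
$g=\lfloor\delta Q/4\rfloor$. Then
\[
\frac{u(Q-2g)}D\ge(1+\delta)\Bigl(1-\frac\delta2\Bigr)\ln N
\ge\Bigl(1+\frac\delta4\Bigr)\ln N .
\]
The quantities $D/g$, $1+u$ and $\ln(1+u)$ are subpolynomial. Therefore
\[
\sff\le\varphi((1+\delta)x)+N^{-\delta/8+o(1)} .
\]
By Proposition~\ref{prop:phi}, this is at most $\varphi((1+2\delta)x)$ for large $N$.
Theorem~\ref{thm:flb} gives the lower bound, and $\delta$ is arbitrary.
\end{proof}

\subsection{Correspondence between the processes and the sorting passes}

In a distribution pass the runs are the buckets, and a block is admitted when it
becomes full. The order is determined by the keys and the splitters, so it does not
depend on the offsets. Theorem~\ref{thm:wub} holds for every order, and hence for
every distribution of the keys. It also covers the variant of~\cite{VH} in which a
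bucket draws a new offset for each stripe of $D$ blocks, since each stripe can be
treated as a run.

In a merge, the order in which blocks are needed is again determined by the keys.
Process ``forecast'' needs to know only the next missing block of each disk, which
SRM obtains from keys stored with earlier blocks~\cite{BGV}. The process uses $Q+D$
buffers in addition to the current block of each run. Implementations may account
differently for the $D$ buffers being read into, and our results are for the rule as
stated above. The read schedule dual to Process ``write'' needs the whole order in
advance. This can be computed from one key per block~\cite{HSV}.

\section{Tuning the buffer pool}

Suppose that we want a slowdown of at most $s$, for a fixed $s>1$, and let $x_s$
solve $\varphi(x_s)=s$. By Corollary~\ref{cor:exact}, the threshold for
forecast-and-flush is
\[
Q=(1+o(1))\,\frac{D\ln\min\{P,D\}}{x_s}.
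\]
For example, $x_2\approx2.51$ and $x_{1.1}\approx0.207$. So when $P\ge D$ and $D$ is
large, a $10\%$ overhead requires about $4.8\,D\ln D$ buffers. Charging each window
for its fullest disk gives a slowdown of about $1+\sqrt{2x}$, and would suggest about
$200\,D\ln D$ buffers.

By Theorem~\ref{thm:wub}, optimal prefetching reaches the same target on the same
layout with $O(D+D/(s-1))$ buffers. To remove the logarithm from SRM it is therefore
necessary to change the reading rule, and it is not necessary to change the layout.

\section{Conclusions}

We have determined the slowdown of forecast-and-flush under randomised striping
asymptotically, as a function of $P$, $Q$ and $D$, in the range of
Eq.~\ref{eq:regime}. We have also shown that queued writing and optimal prefetching
have slowdown $1+\Theta(D/W)$, so that striping meets the bound previously known for
independent placement and randomised cycling.

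Some cases remain open. Outside the range of Eq.~\ref{eq:regime} we have only the
upper bound of Theorem~\ref{thm:fub} for forecast-and-flush, and this does not cover
$Q=0$. Our lower bounds are for the worst interleaving, and particular interleavings
may do better. We have not determined the constant in Corollary~\ref{cor:write}.
Finally, Theorem~\ref{thm:dom} compares the two placements at a single disk. We do
not know whether the expected number of steps of Process ``write'' is always at most
its value under independent placement.

\end{document}
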